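\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{criterion}}
\newtheorem*{introB}{Theorem \ref{windows}}
\newtheorem*{introC}{Corollaries \ref{three_halves} and \ref{constants}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{condition}{Condition}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
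\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\imaginary}{\operatorname{Im}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}

\title{An optimal criterion for compatibility between autoequivalences and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient criterion for an autoequivalence to be compatible, in the sense of Lowrey, with a Bridgeland stability condition that has the support property. The criterion does not ask that the kernel of the central charge be preserved, and its bound on cohomological amplitude is the weakest possible. In particular, two such stability conditions with the same central charge coincide if their slicings are at distance at most $3/2$. Kronecker quivers show that this constant cannot be increased.
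\end{abstract}

\section{Introduction}
\label{introduction}

The action of an exact autoequivalence on the Grothendieck group of a triangulated category is usually easy to compute. Its action on the semistable objects of a stability condition is not. This paper determines how much cohomological information must be added to the first in order to control the second.

The model case is the Fourier--Mukai transform of an elliptic curve. It turns the central charge $-\deg + i\operatorname{rk}$ through a right angle, and it sends a sheaf to a complex with at most two cohomology sheaves. These two facts already force it to preserve semistability. Lowrey \cite{Low} made this into a general criterion. He calls an autoequivalence $\Phi$ \emph{compatible} with a stability condition $\sigma = (Z,\sP)$ if it preserves semistable objects and Harder--Narasimhan filtrations. His main theorem says that, for locally finite $\sigma$, this follows from three conditions:
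\begin{enumerate}
\item[(L1)] $\Phi$ sends the heart $\sP(0,1]$ into two consecutive cohomological degrees;
\item[(L2)] $\Phi$ descends to an automorphism of $\image(Z)$;
\item[(L3)] this automorphism preserves the ordering, by argument, of the charges of semistable objects.
\end{enumerate}
He remarks that (L2) may be stronger than necessary. We remove (L2), and we find the exact extent to which (L1) can be relaxed.

Let $\Sigma \subset \mR$ be the set of phases of semistable objects. A \emph{phase map} for $\Phi$ is a strictly increasing function $f\colon \Sigma \to \mR$ with $f(\phi+1) = f(\phi)+1$, such that $Z(\Phi(E)) \in \mR_{>0}\, e^{i\pi f(\phi)}$ whenever $E$ is semistable of phase $\phi$. The existence of a phase map is a question about K-theory classes, and it is what remains of (L3) in the absence of (L2). The \emph{spread} $\ell(E)$ of a nonzero object is the difference between its largest and smallest Harder--Narasimhan phases. We say that $\sigma$ has \emph{discrete spectrum} if each bounded subset of $\mC$ contains only finitely many charges of semistable objects. This holds if $\sigma$ has the support property, and also if $\image(Z)$ is discrete.

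\begin{introA}
Let $\sigma = (Z,\sP)$ be a stability condition with discrete spectrum on $\sT$, and let $\Phi \in \Aut(\sT)$. Then $\Phi$ is compatible with $\sigma$ if and only if it has a phase map $f$ such that
\begin{enumerate}
\item[(i)] $\Phi(\sP(\phi)) \subset \sP(f(\phi)-2,\, f(\phi)+2)$ for all $\phi \in \Sigma$;
\item[(ii)] $\ell(E) < 1$ implies $\ell(\Phi(E)) \leq 4$.
\end{enumerate}
\end{introA}

\noindent Condition (ii) lets the image of each heart $\sP(t,t+1]$ occupy an interval of phases of length four. Under Lowrey's hypotheses this length is at most three for every $t$, and at most two for $t = 0$. We do not know whether the theorem holds without the assumption on the spectrum. A weaker criterion, which allows three cohomological degrees for a single heart, needs no finiteness assumption at all and contains Lowrey's theorem (Proposition \ref{one_heart} and Remark \ref{lowrey_remark}).

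Both (L1) and (i) confine $\Phi(E)$, for semistable $E$, to an interval of phases around the phase predicted by K-theory. Our second theorem decides which hypotheses of this form are strong enough. A \emph{window} is a family of intervals $W_\psi \subset \mR$, indexed by $\psi \in \mR$, with $\psi \in W_\psi$ and $W_{\psi+1} = W_\psi + 1$. Call it \emph{sufficient} if, for all $\sT$ and all $\sigma$ with discrete spectrum, every autoequivalence $\Phi$ with a phase map $f$ satisfying $\Phi(\sP(\phi)) \subset \sP(W_{f(\phi)})$ for all $\phi \in \Sigma$ is compatible with $\sigma$.

\begin{introB}
A window is sufficient if and only if
\begin{enumerate}
\item[(a)] $W_\psi \subset (\psi-2,\psi+2)$ for all $\psi$;
\item[(b)] $x - x' \leq 4$ whenever $x \in W_\psi$, $x' \in W_{\psi'}$ and $|\psi-\psi'| < 1$.
\end{enumerate}
\end{introB}

\noindent The need for (a) is plain, since K-theory cannot see the double shift. The need for (b) comes from the inverse Auslander--Reiten translation of a Kronecker quiver with many arrows. All of our counterexamples satisfy (L2), so restoring that hypothesis would not enlarge the class of sufficient windows.

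Theorem \ref{criterion} is deduced from a uniqueness theorem for stability conditions with a given central charge (Theorem \ref{uniqueness}). Its simplest case concerns Bridgeland's distance $d$ between slicings.

\begin{introC}
Let $(Z,\sP)$ and $(Z,\sQ)$ be stability conditions with the same central charge, one of which has discrete spectrum. If $d(\sP,\sQ) \leq 3/2$, then $\sP = \sQ$. The statement is false for every constant larger than $3/2$.
\end{introC}

\noindent Bridgeland proved uniqueness for $d(\sP,\sQ) < 1$ \cite[Lemma 6.4]{Bri07}. Later refinements treat two hearts that are tilts of a common heart \cite[Lemma 8.11]{BMS16}, and reach distance $1$; see \cite[Lemma 4.7]{FLZ22} and \cite[Lemma 2.15]{LMPSZ25}. Lemma \ref{three_term} below is of this known type, and we claim no novelty for it. In another direction, Lo \cite{Lo20} proved criteria for the preservation of stability under a single tilt that also apply to weight functions and polynomial stability conditions. To our knowledge, no constant larger than $1$ had been obtained.

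We close with a word on the proof. The known arguments find an object whose phases, for each of the two slicings, lie in an interval of length one, and then place its charge in two disjoint half planes. Beyond distance $1$, a truncation no longer produces such an object. We instead prove an inequality for the Harder--Narasimhan polygons of a class of objects that need not lie in any heart (Proposition \ref{key}). Starting from an object that violates it, we truncate alternately with respect to the two slicings. The number $4$ in (ii) is exactly what ensures that every truncation preserves the violation. The masses stay bounded along the way, so discreteness of the spectrum forces the process to stop, and this gives a contradiction.

The paper is organized as follows. In \S\ref{background} we recall stability conditions and prove two estimates for polygons. In \S\ref{compatible} we reduce compatibility to a uniqueness question and prove Theorem \ref{criterion}. In \S\ref{kronecker} we compute a family of examples on Kronecker quivers, and in \S\ref{optimality} we use them to prove Theorem \ref{windows}.

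\subsection{Notation}

Throughout, $\sT$ is a nonzero, essentially small triangulated category, and $\Aut(\sT)$ is its group of exact autoequivalences. The \emph{fibre} of a morphism is its cone shifted by $[-1]$. If $L \to M \to N \to L[1]$ is an exact triangle, we call $M$ an \emph{extension} of $L$ and $N$. By the octahedral axiom, the fibre of a composite is an extension of the two fibres. We abbreviate Harder--Narasimhan to HN.

\section{Background}
\label{background}

\subsection{Stability conditions}

\begin{definition}[\cite{Bri07}]
A \emph{stability condition} $(Z,\sP)$ on $\sT$ consists of a homomorphism $Z\colon K(\sT) \to \mC$ and a \emph{slicing}, that is, full additive subcategories $\sP(\phi)$, $\phi \in \mR$, such that
\begin{enumerate}
\item $\sP(\phi+1) = \sP(\phi)[1]$;
\item $\Hom(\sP(\phi),\sP(\phi')) = 0$ if $\phi > \phi'$;
\item every nonzero object has a finite filtration by exact triangles whose factors are nonzero objects of $\sP(\phi_1), \dots, \sP(\phi_n)$, with $\phi_1 > \dots > \phi_n$.
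\end{enumerate}
We require $Z(E) \in \mR_{>0}\,e^{i\pi\phi}$ for all nonzero $E \in \sP(\phi)$. Such an object is \emph{semistable} of phase $\phi$.
\end{definition}

Local finiteness is not assumed. For $E \neq 0$ we write $\phi^+_\sP(E) = \phi_1$, $\phi^-_\sP(E) = \phi_n$ and $\ell_\sP(E) = \phi_1 - \phi_n$. The first HN factor $X$ of $E$ is its \emph{top} factor, and the natural map $X \to E$ is nonzero. Likewise the map from $E$ to its last, or \emph{bottom}, factor is nonzero. The \emph{mass} $m_\sP(E)$ is the sum of the numbers $|Z(X)|$ over all HN factors $X$ of $E$.

For an interval $I$, the subcategory $\sP(I)$ consists of the objects whose HN phases all lie in $I$, including $0$. It is closed under extensions. We use abbreviations such as $\sP(>t)$ and $\sP(s,t]$. If $I$ is half-open of length one, then $\sP(I)$ is the heart of a bounded t-structure, and the charges of its nonzero objects lie in the half plane $\mR_{>0}\,e^{i\pi I}$. The distance $d(\sP,\sQ)$ between two slicings is the infimum of those $\varepsilon \geq 0$ for which $\sQ(\phi) \subset \sP[\phi-\varepsilon,\phi+\varepsilon]$ for all $\phi$ \cite[Lemma 6.1]{Bri07}. When finite, this infimum is attained.

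Recall that $(Z,\sP)$ has the \emph{support property} \cite{KS08} if $Z$ factors through a map $v$ to a lattice of finite rank, and $\|v(E)\| \leq C|Z(E)|$ for a constant $C$ and all semistable $E$. This clearly implies that the spectrum is discrete. If the spectrum is discrete, the masses of semistable objects are bounded away from zero, so an object of bounded mass has a bounded number of HN factors. Hence
\begin{equation}
\label{finite}
\{Z(E) \;:\; m_\sP(E) \leq C\} \quad \text{is a finite set for every } C.
\end{equation}

\subsection{Harder--Narasimhan polygons}

Fix a stability condition $(Z,\sQ)$. Its truncation triangles are written $E^{>t} \to E \to E^{\leq t}$ and $E^{\geq t} \to E \to E^{<t}$. For $t \in \mR$ put
\[
u_t(E) = \imaginary\big(e^{-i\pi t}Z(E)\big), \qquad \kappa_t(E) = u_t(E^{\leq t}) = u_t(E^{<t}).
\]
The function $u_t$ is additive. It is nonnegative on $\sQ[t,t+1]$ and nonpositive on $\sQ[t-1,t]$. If the HN factors of $E$ have phases $y_j$ and masses $m_j$, then
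\[
\kappa_t(E) = \sum_{y_j \leq t} m_j \sin \pi(y_j - t).
\]
Thus $\kappa_t(E)$ is continuous in $t$, vanishes for $t \ll 0$, and is at most $m_\sQ(E)$ in absolute value. It is a support function for the HN polygon of $E$. The next lemma is a form of the monotonicity of polygons used in \cite{Bay19, Ike21}.

\begin{lemma}
\label{monotone}
If the fibre of a morphism $M \to N$ lies in $\sQ(\geq t-1)$, then $\kappa_t(N) \geq \kappa_t(M)$.
\end{lemma}
\begin{proof}
Let $L$ be the fibre of the composite $M \to N \to N^{<t}$. It is an extension of the given fibre and $N^{\geq t}$, so $L \in \sQ(\geq t-1)$. The composite factors through $M^{<t}$. Let $K$ be the fibre of $M^{<t} \to N^{<t}$. Then $K \in \sQ(<t)$, and the triangle $M^{\geq t} \to L \to K$ shows that $K \in \sQ(\geq t-1)$. Therefore $\kappa_t(M) - \kappa_t(N) = u_t(K) \leq 0$.
\end{proof}

\begin{lemma}
\label{mass}
Let $R \in \sQ(\leq p)$ satisfy $Z(R) \in \mR_{>0}\,e^{i\pi(p+1)}$, and let $M \to R$ be a morphism with fibre in $\sQ(>p-1)$. Then
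\[
p \geq \phi_\sQ^-(M) + 1 \qquad \text{and} \qquad m_\sQ(R) \leq 5\, m_\sQ(M).
\]
\end{lemma}
\begin{proof}
The morphism induces a bijection $\Hom(R,F) \to \Hom(M,F)$ for all $F \in \sQ(\leq p-1)$. Hence $M^{\leq p-1} \cong R^{\leq p-1}$. This object is nonzero, because $Z(R)$ is not the charge of any object of $\sQ(p-1,p]$. This gives the first inequality.

Put $\mu = m_\sQ(M)$ and $v = u_{p-1/2}$. Let $A$, $B$, $C$ be the direct sums of the HN factors of $R$ with phases in $(-\infty,p-1]$, $(p-1,p-\frac12]$ and $(p-\frac12,p]$ respectively. We have just seen that $m_\sQ(A) \leq \mu$. On the factors in $B$ we have $u_p \leq 0$ and $v \leq 0$. On the factors in $C$ we have $u_p \leq 0$ and $v \geq 0$.

Since $u_p(R) = 0$, we get $|u_p(B)| + |u_p(C)| = u_p(A) \leq \mu$. By Lemma \ref{monotone},
\[
v(A) + v(B) = \kappa_{p-1/2}(R) \geq \kappa_{p-1/2}(M) \geq -\mu.
\]
This gives $|v(B)| \leq 2\mu$. As $v(R) < 0$, it also gives $v(C) \leq \mu$. Each factor satisfies $|Z| \leq |u_p| + |v|$, so $m_\sQ(B) + m_\sQ(C) \leq 4\mu$.
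\end{proof}

\section{Compatible autoequivalences}
\label{compatible}

In this section $\sigma = (Z,\sP)$ is a stability condition on $\sT$, its set of phases is $\Sigma$, and $\Phi \in \Aut(\sT)$.

\subsection{Compatibility and phase maps}

\begin{definition}[\cite{Low}]
$\Phi$ is \emph{compatible} with $\sigma$ if it sends semistable objects to semistable objects, and sends the HN filtration of each object $E$ to the HN filtration of $\Phi(E)$.
\end{definition}

Suppose that $\Phi$ has a phase map $f$, as defined in \S\ref{introduction}. Set
\[
\sQ_f(f(\phi)) = \Phi(\sP(\phi)) \quad \text{for } \phi \in \Sigma, \qquad \sQ_f(\psi) = 0 \quad \text{for } \psi \notin f(\Sigma).
\]

\begin{proposition}
\label{reduction}
The pair $(Z,\sQ_f)$ is a stability condition. The autoequivalence $\Phi$ is compatible with $\sigma$ if and only if it has a phase map $f$ with $\sQ_f = \sP$.
\end{proposition}
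\begin{proof}
Since $f$ is strictly increasing and commutes with $\phi \mapsto \phi+1$, the axioms of a slicing pass from $\sP$ to $\sQ_f$. The condition on $Z$ is part of the definition of a phase map. If $\sQ_f = \sP$, then $\Phi$ is clearly compatible.

Conversely, let $\Phi$ be compatible, and let $E$ and $F$ be semistable. As in \cite[\S 3]{Low}, apply the definition to $E \oplus F$. It shows that the phases of $\Phi(E)$ and $\Phi(F)$ are equal if those of $E$ and $F$ are equal, and are in the same order otherwise. So the phase of $\Phi(E)$ defines a phase map $f$, and $\sQ_f(\psi) \subset \sP(\psi)$ for all $\psi$. Equality follows from the uniqueness of HN filtrations.
\end{proof}

The point is that $(Z,\sQ_f)$ has the same central charge as $\sigma$, whether or not $\Phi$ preserves $\ker Z$. This is why (L2) can be dropped. Compatible autoequivalences can indeed violate it.

\begin{example}
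Let $\sA$ be the category of finite-dimensional representations of the quiver $1 \to 3 \leftarrow 2$, with simple objects $S_j$. Put $Z(S_1) = Z(S_3) = -1$, $Z(S_2) = -2$ and $\sP(1) = \sA$. The symmetry of the quiver is compatible with this stability condition on $\Db(\sA)$, but it moves $2[S_1] - [S_2]$ out of $\ker Z$.
\end{example}

\subsection{The conditions of the criterion}

We now compare $\sigma$ with a second stability condition $\tau = (Z,\sQ)$ having the same central charge. For a half-open interval $I$ of length one, put $\widehat{I} = (I-1) \cup I \cup (I+1)$. The following lemma is essentially known \cite{BMS16, FLZ22, LMPSZ25}. We include the proof.

\begin{lemma}
\label{three_term}
If $\sQ(I) \subset \sP(\widehat{I}\,)$, then $\sP = \sQ$.
\end{lemma}
\begin{proof}
Write $\sD_\sP$ and $\sD_\sQ$ for the t-structures with hearts $\sA = \sP(I)$ and $\sB = \sQ(I)$. By hypothesis $\sD_\sQ^{\leq 0} \subset \sD_\sP^{\leq 1}$ and $\sD_\sQ^{\geq 0} \subset \sD_\sP^{\geq -1}$. Taking orthogonals, the same inclusions hold with $\sP$ and $\sQ$ exchanged.

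An object $E \in \sB$ sits in a triangle $X \to E \to E'$ with $X \in \sA[1] \subset \sD_\sQ^{\leq 0}$ and $E' \in \sD_\sP^{\geq 0}$. Now $X$ is an extension of $E'[-1]$ and $E$, which both lie in $\sD_\sQ^{\geq 0}$. So $X \in \sB \cap \sA[1]$. The half planes attached to $I$ and $I+1$ are disjoint, hence $X = 0$. Dually, $E$ has no $\sA$-cohomology in degree $1$. Thus $\sB \subset \sA$, and the two hearts are equal.

Let $Y \in \sQ(y)$ be nonzero, with $y \in I$. Its top $\sP$-factor is a subobject of $Y$ in $\sB$, so it lies in $\sQ(I) \cap \sQ(\leq y)$. Looking at its charge, we get $\phi_\sP^+(Y) \leq y$. Dually $\phi^-_\sP(Y) \geq y$, so $Y \in \sP(y)$.
\end{proof}

The values of a phase map on $\Sigma \cap (0,1]$ differ pairwise by less than $1$, so they lie in some half-open interval of length one.

\begin{proposition}
\label{one_heart}
Let $\sigma$ be any stability condition. Then $\Phi$ is compatible with $\sigma$ if and only if there are a phase map $f$ and a half-open interval $I$ of length one such that $f(\Sigma \cap (0,1]) \subset I$ and $\Phi(\sP(0,1]) \subset \sP(\widehat{I}\,)$.
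\end{proposition}
\begin{proof}
For such $f$ and $I$ we have $\sQ_f(I) = \Phi(\sP(0,1])$. Apply Proposition \ref{reduction} and Lemma \ref{three_term}.
\end{proof}

\begin{remark}
\label{lowrey_remark}
This contains the criterion of \cite{Low}. After a shift, (L1) reads $\Phi(\sP(0,1]) \subset \sP(0,2]$. Conditions (L2) and (L3) imply that the arguments of $Z(\Phi(E))$, for semistable $E \in \sP(0,1]$, define a phase map when they are taken in $(0,2\pi]$ and divided by $\pi$. We may then choose $I \subset (0,2]$, and any such $I$ has $(0,2] \subset \widehat{I}$.
\end{remark}

To go further we impose conditions at all phases at once.

\begin{condition}
\label{C1}
$\sQ(y) \subset \sP(y-2,y+2)$ for all $y \in \mR$.
\end{condition}

\begin{condition}
\label{C2}
$\ell_\sQ(E) < 1$ implies $\ell_\sP(E) \leq 4$.
\end{condition}

Call a quadruple $X \in \sP(x)$, $X' \in \sP(x')$, $Y \in \sQ(y)$, $Y' \in \sQ(y')$ a \emph{crossing} if
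\[
\Hom(X,Y) \neq 0, \qquad \Hom(Y',X') \neq 0, \qquad x' < x, \qquad y' > y+3.
\]

\begin{lemma}
\label{symmetric}
Condition \ref{C2} holds if and only if there is no crossing. Each of the two conditions is symmetric in $\sP$ and $\sQ$.
\end{lemma}
\begin{proof}
Given a crossing, there is an integer $k \geq 4$ with $y'-k \in (y-1,y]$. Then $E = Y \oplus Y'[-k]$ has $\ell_\sQ(E) < 1$ and $\ell_\sP(E) \geq x - x' + k > 4$.

Conversely, suppose that $\ell_\sQ(E) < 1$ and $\ell_\sP(E) > 4$. Let $X$ and $X''$ be the top and bottom $\sP$-factors of $E$. There are $\sQ$-factors $Y$ and $Y''$ of $E$ with $\Hom(X,Y) \neq 0$ and $\Hom(Y'',X'') \neq 0$. Then $X, X''[4], Y, Y''[4]$ is a crossing.

If $\sP$ and $\sQ$ are exchanged, the inequalities defining a crossing become $y < y'$ and $x > x'+3$. Shifting $X'$ and $Y'$ by $[3]$ turns these into the original ones. So Condition \ref{C2} is symmetric. Condition \ref{C1} says that $\Hom(\sP(x),\sQ(y)) = 0$ for $x \geq y+2$ and that $\Hom(\sQ(y),\sP(x)) = 0$ for $y \geq x+2$, which is also symmetric.
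\end{proof}

\subsection{Proof of the criterion}

Assume now that $\sigma$ and $\tau$ satisfy Conditions \ref{C1} and \ref{C2}. Superscripts and the functions $\kappa_t$ always refer to $\sQ$. The function $u_t$ depends only on $Z$, so it is also nonnegative on $\sP[t,t+1]$.

For $s \in \mR$, let $\sG_s$ be the class of objects $N$ such that
\[
N \in \sP\big(\geq \phi^-_\sP(E)\big) \quad \text{for some nonzero } E \in \sQ(\geq s+1).
\]
If $\sP = \sQ$, the function $\kappa_s$ vanishes on $\sG_s$. Our aim is the following one-sided version of this fact.

\begin{proposition}
\label{key}
If $\tau$ has discrete spectrum, then $\kappa_s(N) \leq 0$ for all $s \in \mR$ and all $N \in \sG_s$.
\end{proposition}

The proof uses three lemmas.

\begin{lemma}\mbox{}
\label{G}
\begin{enumerate}
\item $\sG_s$ contains $\sQ(\geq s+1)$, is closed under extensions, and is contained in $\sG_t$ for $t \leq s$.
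\item $\sG_s \subset \sP(>s-1)$.
\item If $N \in \sG_s$ is nonzero and $x > \phi_\sP^-(N)+1$, then $\sP(x) \subset \sQ(\geq s-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is clear; for extensions, take the direct sum of the two objects $E$. Part 2 follows from Condition \ref{C1}.

For part 3, choose $E \in \sQ(\geq s+1)$ whose bottom $\sP$-factor $X'$ has phase $x' \leq \phi^-_\sP(N)$. Some $\sQ$-factor $Y'$ of $E$, of phase $y' \geq s+1$, has $\Hom(Y',X') \neq 0$. Let $X \in \sP(x)$ be nonzero, and let $Y \in \sQ(y)$ be its bottom $\sQ$-factor. We have $x'+1 < x$, and $X, X'[1], Y, Y'[1]$ is not a crossing. Hence $y'+1 \leq y+3$, and so $y \geq s-1$.
\end{proof}

Call a pair $(p,R)$ \emph{critical} if
\[
R \in \sQ(\leq p), \qquad R \in \sG_q \text{ for some } q > p, \qquad Z(R) \in \mR_{>0}\,e^{i\pi(p+1)}.
\]

\begin{lemma}
\label{slide}
Let $N \in \sG_s$ satisfy $\kappa_s(N) > 0$, and let $p$ be the largest number less than $s$ with $\kappa_p(N) = 0$. Then $(p,N^{\leq p})$ is critical.
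\end{lemma}
\begin{proof}
The number $p$ exists because $\kappa_t(N)$ is continuous in $t$ and vanishes for $t \ll 0$. Moreover $\kappa_t(N) > 0$ for $t \in (p,s]$. Put $R = N^{\leq p}$, and choose $q \in (p,s]$ with $N^{>p} \in \sQ(\geq q)$. Then $R$ is an extension of $N$ and $N^{>p}[1]$, so $R \in \sG_q$ by Lemma \ref{G}(1).

Since $u_p(R) = 0$, we have $Z(R) = c\,e^{i\pi p}$ with $c$ real. For $t \in (p,q)$,
\[
0 < \kappa_t(N) = u_t(R) = c \sin\pi(p-t).
\]
Taking $t$ close to $p$ gives $c < 0$.
\end{proof}

\begin{lemma}
\label{step}
Let $(p,R)$ be critical. Then there are a critical pair $(p',R')$ with $p' \leq p$ and a morphism $R \to R'$ whose fibre is a nonzero object of $\sQ(>p'-1)$.
\end{lemma}
\begin{proof}
Choose $q > p$ with $R \in \sG_q$. Let $X \in \sP(x)$ be the top $\sP$-factor of $R$, and put $x^- = \phi_\sP^-(R)$. By Lemma \ref{G}(2), $x^- > p-1$. We claim that
\[
X \in \sQ(>p-1).
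\]
If $x \geq p+1$, this follows from Condition \ref{C1} with $\sP$ and $\sQ$ exchanged. Suppose that $x < p+1$. If $x \leq x^- + 1$, there is $t \in (p-1,p)$ with $x-1 \leq t \leq x^-$. Then $R \in \sP[t,t+1]$, so $u_t(R) \geq 0$. But $u_t(R) = |Z(R)| \sin\pi(p+1-t) < 0$. Therefore $x > x^- + 1$, and Lemma \ref{G}(3) gives $X \in \sQ(\geq q-1)$. This proves the claim.

Since $X$ has finitely many $\sQ$-factors, we can choose $s$ with $p < s < \min(q,p+1)$ and $X \in \sQ(\geq s-1)$. Let $N$ be the cone of $X \to R$. Its $\sP$-factors are among those of $R$, so $N \in \sG_q \subset \sG_s$. For every $t \in (p,s]$, Lemma \ref{monotone} gives
\[
\kappa_t(N) \geq \kappa_t(R) = u_t(R) = |Z(R)| \sin\pi(p+1-t) > 0.
\]
So Lemma \ref{slide} applies to $N$, and it produces a critical pair $(p',R')$ with $R' = N^{\leq p'}$ and $p' \leq p$.

The fibre of $R \to N \to R'$ is an extension of $X$ and $N^{>p'}$, so it lies in $\sQ(>p'-1)$. It is nonzero, because the nonzero map $X \to R$ becomes zero when composed with $R \to R'$.
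\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If the proposition fails, Lemmas \ref{slide} and \ref{step} give critical pairs $(p_j,R_j)$ for all $j \geq 0$, with $p_0 \geq p_1 \geq \cdots$, and morphisms $R_j \to R_{j+1}$ with nonzero fibres $L_j \in \sQ(>p_{j+1}-1)$. The fibre of $R_0 \to R_j$ is built from $L_0, \dots, L_{j-1}$ by extensions, so it lies in $\sQ(>p_j-1)$.

By Lemma \ref{mass}, the sequence $p_j$ is bounded below and the masses $m_\sQ(R_j)$ are bounded above. By \eqref{finite}, the charges $Z(R_j)$ take only finitely many values. The charge $Z(R_j)$ determines $p_j$ modulo $2$, so $p_j$ equals a constant $p$ for all large $j$.

For such $j$, the object $L_j$ is an extension of $R_{j+1}[-1]$ and $R_j$. Hence it is a nonzero object of $\sQ(p-1,p]$. Its charge $Z(R_j) - Z(R_{j+1})$ is a real multiple of $e^{i\pi p}$, and therefore a positive multiple. It follows that
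\[
|Z(R_{j+1})| = |Z(R_j)| + |Z(L_j)| > |Z(R_j)|
\]
for all large $j$. This contradicts the finiteness of the set of charges.
\end{proof}

Proposition \ref{key} improves the bound $2$ in Condition \ref{C1} to $1$.

\begin{lemma}
\label{improve}
If $\tau$ has discrete spectrum, then $\sQ(y) \subset \sP[y-1,y+1]$ for all $y$.
\end{lemma}
\begin{proof}
Suppose that $Y \in \sQ(y)$ has bottom $\sP$-factor $X$ of phase $x < y-1$. Form the triangle $R \to Y \to X$, so that $R \in \sP(>x)$. Let $Y'$ be the top $\sQ$-factor of $X$, and write its phase as $s+1$. Since $\Hom(Y,X) \neq 0$, we have $s+1 \geq y$. By Condition \ref{C1}, $s+1 < x+2$. Thus
\[
x < s < x+1 < y,
\]
and in particular $u_s(X) < 0$. Since $\Hom(Y',X) \neq 0$, we have $\phi^-_\sP(Y') \leq x$. Hence $R \in \sG_s$, and $\kappa_s(R) \leq 0$ by Proposition \ref{key}.

Let $E$ be the cone of the composite $R^{>s} \to R \to Y$. There are exact triangles
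\[
Y \to E \to R^{>s}[1], \qquad R^{\leq s} \to E \to X.
\]
The first shows that $E \in \sQ(>s)$, and the second that $E \in \sQ(\leq s+1)$. So $u_s(E) \geq 0$. But the second triangle also gives $u_s(E) = \kappa_s(R) + u_s(X) < 0$. This contradiction proves that $\sQ(y) \subset \sP(\geq y-1)$.

For the other bound, pass to $\sT^{\mathrm{op}}$, with the central charge $\overline{Z}$ and the slicings $\phi \mapsto \sP(-\phi)$ and $\phi \mapsto \sQ(-\phi)$. Both conditions are preserved, and so is discreteness of the spectrum. The bound just proved then reads $\sQ(y) \subset \sP(\leq y+1)$.
\end{proof}

We can now state and prove the two results we have been working towards.

\begin{theorem}
\label{uniqueness}
Let $(Z,\sP)$ and $(Z,\sQ)$ be stability conditions with the same central charge, one of which has discrete spectrum. If Conditions \ref{C1} and \ref{C2} hold, then $\sP = \sQ$.
\end{theorem}
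\begin{proof}
By Lemma \ref{symmetric}, we may assume that $(Z,\sQ)$ has discrete spectrum. Lemma \ref{improve} gives $\sQ(0,1] \subset \sP(-1,2]$, and Lemma \ref{three_term} finishes the proof.
\end{proof}

\begin{theorem}
\label{criterion}
Let $\sigma = (Z,\sP)$ be a stability condition with discrete spectrum on $\sT$, and let $\Phi \in \Aut(\sT)$. Then $\Phi$ is compatible with $\sigma$ if and only if it has a phase map $f$ such that
\begin{enumerate}
\item[(i)] $\Phi(\sP(\phi)) \subset \sP(f(\phi)-2,\, f(\phi)+2)$ for all $\phi \in \Sigma$;
\item[(ii)] $\ell_\sP(E) < 1$ implies $\ell_\sP(\Phi(E)) \leq 4$.
\end{enumerate}
In that case $\Phi(\sP(\phi)) = \sP(f(\phi))$ for all $\phi \in \Sigma$.
\end{theorem}
\begin{proof}
Let $f$ be a phase map and $\sQ = \sQ_f$. Then (i) is Condition \ref{C1}. The $\sQ$-phases of $\Phi(E)$ are the images under $f$ of the $\sP$-phases of $E$, and $\phi' < \phi+1$ if and only if $f(\phi') < f(\phi)+1$. So $\ell_\sP(E) < 1$ if and only if $\ell_\sQ(\Phi(E)) < 1$, and (ii) is Condition \ref{C2}. By Theorem \ref{uniqueness}, (i) and (ii) together are equivalent to $\sQ_f = \sP$. Now apply Proposition \ref{reduction}.
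\end{proof}

\begin{corollary}
\label{three_halves}
Let $(Z,\sP)$ and $(Z,\sQ)$ be stability conditions, one of which has discrete spectrum. Suppose that $\sQ(\phi) \subset \sP[\phi-a,\phi+b]$ for all $\phi$, where $a < 2$, $b < 2$ and $a+b \leq 3$. Then $\sP = \sQ$. In particular, this holds if $d(\sP,\sQ) \leq 3/2$.
\end{corollary}
\begin{proof}
Condition \ref{C1} is clear, and $\ell_\sP(E) \leq \ell_\sQ(E) + a + b$ gives Condition \ref{C2}.
\end{proof}

Recall that an element of $\widetilde{\mathrm{GL}}^+(2,\mR)$ is a pair $(T,f)$, where $T \in \mathrm{GL}^+(2,\mR)$ and $f\colon \mR \to \mR$ is an increasing function with $f(\phi+1) = f(\phi)+1$ and $Te^{i\pi\phi} \in \mR_{>0}\,e^{i\pi f(\phi)}$. The actions of \cite[Lemma 8.2]{Bri07} are $\sigma \cdot (T,f) = (T^{-1} \circ Z, \sP \circ f)$ and $\Phi \cdot \sigma = (Z \circ \Phi^{-1}, \Phi(\sP))$. The next statement concerns what Lowrey calls strong compatibility.

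\begin{corollary}
Let $\sigma$ have discrete spectrum, and let $(T,f) \in \widetilde{\mathrm{GL}}^+(2,\mR)$. Then $\Phi \cdot \sigma = \sigma \cdot (T,f)$ if and only if $Z \circ \Phi = T \circ Z$ and conditions (i) and (ii) of Theorem \ref{criterion} hold.
\end{corollary}
\begin{proof}
If $Z \circ \Phi = T \circ Z$, then $f|_\Sigma$ is a phase map, and the equation $\Phi \cdot \sigma = \sigma \cdot (T,f)$ says that $\sQ_f = \sP$.
\end{proof}

\section{Kronecker quivers}
\label{kronecker}

This section builds autoequivalences that have phase maps and small amplitude, but are not compatible. The stability conditions used are the standard ones attached to an exceptional pair \cite{Mac07, Oka06}.

\subsection{The derived category}

Let $k$ be a field and $m \geq 2$. Let $\sT_m$ be the bounded derived category of finite-dimensional representations of the quiver with two vertices and $m$ parallel arrows. We use the following standard facts; see \cite{Hap88}.

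Every object is a direct sum of shifted representations. There are two simple representations, a projective one $S$ and an injective one $S'$. They have no self-extensions, and the only nonzero morphisms between a shift of one and a shift of the other are of the form $S'[j] \to S[j+1]$. Every representation $M$ fits into an exact sequence
\begin{equation}
\label{devissage}
0 \to S^{\oplus p} \to M \to S'^{\oplus q} \to 0, \qquad [M] = p[S] + q[S'].
\end{equation}
Let $B$ be the projective cover of $S'$, and let $\Phi_m \in \Aut(\sT_m)$ be the inverse Auslander--Reiten translation. Then $\Phi_m(S') = B[1]$, while $C := \Phi_m(S)$ is a representation, and
\[
[B] = m[S] + [S'], \qquad [C] = m[B] - [S] = (m^2-1)[S] + m[S'].
\]

\subsection{A family of stability conditions}

\begin{proposition}
\label{example}
Let $\alpha < \beta < \gamma < \alpha+1$ and $\varepsilon > 0$. For all large $m$ there are a number $\alpha' \in (\alpha-\varepsilon,\alpha)$ and a stability condition $(Z,\sP)$ on $\sT_m$ with the following properties.
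\begin{enumerate}
\item $Z$ is injective on $K(\sT_m)$ and has discrete image.
\item The semistable objects are, up to shift, the direct sums of copies of $S'[1]$, of phase $\alpha'$, and the direct sums of copies of $S$, of phase $\alpha$.
\item $\Phi_m$ has a phase map with $f(\alpha') = \beta$ and $f(\alpha) = \gamma$.
\item The HN phases of $\Phi_m(S'[1])$ are $\alpha+2$ and $\alpha'+1$. Those of $\Phi_m(S)$ are $\alpha$ and $\alpha'-1$.
\end{enumerate}
In particular, $\Phi_m$ is not compatible with $(Z,\sP)$.
\end{proposition}
\begin{proof}
The classes of $S$ and $B$ form a basis of $K(\sT_m)$. Put
\[
Z(B) = e^{i\pi\beta}, \qquad Z(S) = m\rho\, e^{i\pi\alpha}, \qquad \rho = \frac{\sin\pi(\gamma-\beta)}{\sin\pi(\gamma-\alpha)} > 0.
\]
These two charges are linearly independent over $\mR$, which gives part 1. The charge $Z(C) = m(e^{i\pi\beta} - \rho e^{i\pi\alpha})$ satisfies $u_\gamma(C) = 0$ and $u_\alpha(C) > 0$, so it lies in $\mR_{>0}\,e^{i\pi\gamma}$. Next,
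\[
Z(S'[1]) = m^2\rho\, e^{i\pi\alpha} - e^{i\pi\beta} \in \mR_{>0}\,e^{i\pi\alpha'},
\]
where $\alpha' \in (\alpha-1,\alpha)$ and $\alpha' \to \alpha$ as $m \to \infty$.

Define $\sP$ by part 2. A nonzero morphism $S'[j] \to S[j+1]$ goes from phase $\alpha'-1+j$ to the larger phase $\alpha+1+j$, so the Hom-vanishing axiom holds. Since $\alpha > \alpha'-1$, the sequences \eqref{devissage} are HN filtrations. Hence $(Z,\sP)$ is a stability condition.

We have $\Phi_m(S'[1]) = B[2]$ and $\Phi_m(S) = C$. Part 3 follows, because $\alpha' < \alpha < \alpha'+1$ and $\beta < \gamma < \beta+1$. Part 4 is \eqref{devissage} applied to $B$ and $C$.
\end{proof}

\begin{example}
The phenomenon already occurs for $m = 2$. Here $\sT_2 \cong \Db(\mathbb{P}^1)$, the objects $S', S, B, C$ are $\sO(-1)[1], \sO, \sO(1), \sO(2)$, and $\Phi_2$ is the tensor product with $\sO(2)$. Take $Z(\sO(j)) = \sqrt{3} + (2j-1)i$. The construction above goes through with
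\[
(\alpha',\alpha,\beta,\gamma) = \left(-\tfrac13, -\tfrac16, \tfrac16, \tfrac13\right).
\]
It gives two distinct stability conditions on $\Db(\mathbb{P}^1)$ with the same central charge, whose slicings $\sP$ and $\sQ_f$ are at distance $5/3$.
\end{example}

\section{Optimality of the criterion}
\label{optimality}

Windows and their sufficiency were defined in \S\ref{introduction}.

\begin{theorem}
\label{windows}
A window $(W_\psi)_{\psi \in \mR}$ is sufficient if and only if
\begin{enumerate}
\item[(a)] $W_\psi \subset (\psi-2,\psi+2)$ for all $\psi$;
\item[(b)] $x - x' \leq 4$ whenever $x \in W_\psi$, $x' \in W_{\psi'}$ and $|\psi-\psi'| < 1$.
\end{enumerate}
If the window is not sufficient, there is a counterexample in which $\image(Z)$ is discrete and $\Phi$ descends to an automorphism of $\image(Z)$.
\end{theorem}
\begin{proof}
Assume (a) and (b), and let $\Phi$ have a phase map with $\Phi(\sP(\phi)) \subset \sP(W_{f(\phi)})$ for all $\phi \in \Sigma$. Then (a) gives condition (i) of Theorem \ref{criterion}. If $E$ has HN phases $\phi_j$ and $\ell_\sP(E) < 1$, then the numbers $f(\phi_j)$ differ pairwise by less than $1$. The HN phases of $\Phi(E)$ lie in the convex hull of the intervals $W_{f(\phi_j)}$, so (b) gives condition (ii). Hence $\Phi$ is compatible.

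Suppose that (a) fails. Then some $W_\psi$ contains $\psi+n$, where $n = 2$ or $n = -2$. Let $\sT = \Db(k) \oplus \Db(k)$. Declare both simple objects $S_1, S_2$ to be semistable of phase $\psi$ and charge $e^{i\pi\psi}$, and let $\Phi = \mathrm{id} \oplus [n]$. Then $Z \circ \Phi = Z$, the identity is a phase map, and $\Phi(\sP(\psi)) \subset \sP(W_\psi)$. But $\Phi(S_1 \oplus S_2)$ is not semistable.

Finally, suppose that (a) holds and (b) fails. Choose $x \in W_\psi$ and $x' \in W_{\psi'}$ with $|\psi-\psi'| < 1$ and $x - x' > 4$. Put
\[
\alpha = x-2, \qquad \beta = \psi, \qquad \gamma = \psi'+1.
\]
Then $\beta < \gamma$. By (a), we have $\alpha < \beta$ and $\gamma < x'+3 < \alpha+1$. Since $\alpha > x'+2$, we can apply Proposition \ref{example} with $\varepsilon$ so small that $\alpha' > x'+2$. Then
\[
\beta < \alpha'+1 < \alpha+2 = x, \qquad x'+1 < \alpha'-1 < \alpha < \gamma.
\]
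The interval $W_\beta$ contains $\beta$ and $x$, so it contains both HN phases of $\Phi_m(S'[1])$. The interval $W_\gamma = W_{\psi'}+1$ contains $x'+1$ and $\gamma$, so it contains both HN phases of $\Phi_m(S)$. Thus $\Phi_m(\sP(\phi)) \subset \sP(W_{f(\phi)})$ for all $\phi \in \Sigma$, although $\Phi_m$ is not compatible. As $Z$ is injective, $\Phi_m$ descends to $\image(Z)$.
\end{proof}

\begin{corollary}
\label{constants}
Let $a, b \geq 0$. The window $W_\psi = [\psi-a,\psi+b]$ is sufficient if and only if $a < 2$, $b < 2$ and $a+b \leq 3$. For every other pair $(a,b)$, the conclusion of Corollary \ref{three_halves} fails in some example. In particular, for every $\delta > 3/2$ there are distinct stability conditions $(Z,\sP)$ and $(Z,\sQ)$, with $\image(Z)$ discrete, such that $d(\sP,\sQ) \leq \delta$.
\end{corollary}
\begin{proof}
For this window, (a) says that $a < 2$ and $b < 2$, and (b) says that $a+b \leq 3$. If the window is not sufficient, take a counterexample from Theorem \ref{windows} and put $\sQ = \sQ_f$. Then $\sQ(\psi) \subset \sP[\psi-a,\psi+b]$ for all $\psi$, and $\sQ \neq \sP$ by Proposition \ref{reduction}. The last statement is the case $a = b = \delta$.
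\end{proof}

\begin{thebibliography}{LMPSZ25}

\bibitem[Bay19]{Bay19}
A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019), 1597--1613.

\bibitem[BMS16]{BMS16}
A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[FLZ22]{FLZ22}
L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.07728.

\bibitem[Hap88]{Hap88}
D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

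\bibitem[Ike21]{Ike21}
A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[KS08]{KS08}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[LMPSZ25]{LMPSZ25}
C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.

\bibitem[Lo20]{Lo20}
J.~Lo, \emph{Weight functions, tilts, and stability conditions}, arXiv:2007.06857.

\bibitem[Low09]{Low}
P.~E.~Lowrey, \emph{Interactions between autoequivalences, stability conditions, and moduli problems}, arXiv:0905.1731.

\bibitem[Mac07]{Mac07}
E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007), 657--672.

\bibitem[Oka06]{Oka06}
S.~Okada, \emph{Stability manifold of $\mathbb{P}^1$}, J. Algebraic Geom. \textbf{15} (2006), 487--505.

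\end{thebibliography}

\end{document}
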